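# Testing spherical symmetry against all log-concave alternatives with polynomially many observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations are needed to detect that a distribution on $\mathbb R^d$ is far from every spherically symmetric distribution. Separation is measured by the Wasserstein distance, relative to the typical length of an observation. Without restrictions on the alternative, every test needs exponentially many observations. We prove that log-concavity removes this curse of dimensionality: the Gaussian kernel test of Banerjee and Ghosh detects every log-concave alternative at distance $\epsilon$ from $d^{C/\epsilon}$ observations. When the log-density also has a bounded Hessian, the optimal sample size is $d^{\Theta(\epsilon^{-2/3})}$. The corresponding minimax separation rate is $(\log d/\log n)^{3/2}$, and the same test attains it without tuning. The upper bounds rest on a dimension-free moment theorem. It says that a high-dimensional log-concave distribution whose moments up to order $k$ are rotation invariant lies within relative Wasserstein distance $C/k$ of a Gaussian distribution. The same rates hold when the center is unknown, with finite sample level and no sample splitting.

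## 1 Introduction

Rotational invariance is one of the simplest structures that multivariate data can have, and many procedures for location, shrinkage and classification rely on it. A distribution $P$ on $\mathbb R^d$ is spherically symmetric about the origin if every orthogonal map preserves it. Equivalently, $X\sim P$ has the same law as $X'=|X|U$, where $U$ is uniform on the unit sphere and independent of $X$. We wish to test this null hypothesis, $H_0$, from independent observations $X_1,\dots,X_n$.

In a fixed dimension, Baringhaus (1991), Henze et al. (2014) and Albisetti et al. (2020) gave tests that are consistent against general alternatives. Bai and Dette (2025) developed inference for a measure of the deviation from $H_0$. For growing dimension, Zou et al. (2014) worked within the elliptical family, and Jiang and Pham (2025) tested uniformity on the sphere through the law of pairwise inner products. Banerjee and Ghosh (2024a) introduced a kernel measure of asymmetry $\zeta(P)$ and a test with finite sample level. Its power tends to one whenever $n\zeta(P)\to\infty$, however fast $d$ grows. Banerjee and Ghosh (2024b) later constructed distribution-free tests from the same augmented data.

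The condition $n\zeta(P)\to\infty$ does not say which distributions are detected, because $\zeta(P)$ can be exponentially small in $d$ when $P$ is far from spherical. Kernel tests are known to lose power in high dimension (Ramdas et al., 2015). In the models of Yan and Zhang (2023) and Gao and Shao (2023), their power is governed by differences in low order moments. General bounds on the Wasserstein distance in terms of a kernel distance have dimension-dependent exponents or constants (Vayer and Gribonval, 2023). Log-concavity is not an obvious remedy, since estimating a log-concave density still suffers from the curse of dimensionality (Kim and Samworth, 2016). To our knowledge, no test was known to detect all log-concave alternatives at a fixed relative Wasserstein distance from $H_0$ with polynomially many observations.

We prove such a guarantee and determine how far it can be improved. The results are organized as follows.

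- In Section 2, we show that a number of moments independent of $d$ decides whether a log-concave distribution is nearly spherical (Theorem 2.1). It follows that $\zeta(P)\ge d^{-C/\epsilon}$ for every log-concave $P$ at distance $\epsilon$ from $H_0$ (Theorem 2.2).

- In Section 3, we deduce that the kernel test has polynomial sample complexity against all log-concave alternatives (Theorem 3.1). We prove a lower bound for arbitrary tests (Theorem 3.2). For smooth log-concave alternatives the two bounds match and give the minimax separation rate (Theorem 3.3).

- In Section 4, we construct a test about an unknown center. It is valid for every spherical distribution and attains the same rates (Theorem 4.1).

Section 5 lists what remains open, and all proofs are in the Appendix. The letters $C,c$ denote positive universal constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $\gamma$ for $\mathcal N(0,I_d)$.

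## 2 The methodology

Let $K(x,y)=\exp\{-|x-y|^2/(2d)\}$, and let $\mathcal H$ be its reproducing kernel Hilbert space. The measure of Banerjee and Ghosh (2024a) is
$$\zeta(P)=\big\|\mathbb E\{K(X,\cdot)-K(X',\cdot)\}\big\|_{\mathcal H}^2 .$$
This kernel is meant for data on the scale $|X|\approx\sqrt d$. On the same scale, we measure the distance to $H_0$ by
$$\Delta_p(P)=d^{-1/2}\inf\{W_p(P,Q):Q\text{ spherically symmetric}\},\qquad p=1,2,$$
where $W_p$ is the Wasserstein distance. Thus $\sqrt d\,\Delta_p(P)$ is the least average displacement of the observations that makes their law spherical. We have $\Delta_1\le\Delta_2$. Our upper bounds are proved for $\Delta_2$ and our lower bounds for $\Delta_1$, so all of them hold for both.

For $\kappa\in[1,\infty]$, let $\mathcal L_d(\kappa)$ be the class of distributions with a density $e^{-V}$ such that
$$V\text{ is convex},\qquad \nabla^2V\preceq\kappa I_d,\qquad \mathbb E|X|^2\le d .$$
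The second condition means that $\kappa|x|^2/2-V$ is finite and convex, and it is dropped when $\kappa=\infty$. The third only fixes the unit of length, and it gives $\Delta_2\le1$. So, up to scale, $\mathcal L_d(\infty)$ contains every log-concave density, including the uniform density on any convex body.

### 2.1 Comparison of $\zeta(P)$ with the Wasserstein distance

Put $r(k,\kappa)=\min\{k^{-1},\kappa^{1/2}k^{-3/2}\}$. The following result is the basis of all our upper bounds.

**Theorem 2.1.** *There are universal constants $C,C_1,c>0$ with the following property. Let $k\ge2$ be an integer with $k\log k\le c\log d$, and let $X\sim\mu\in\mathcal L_d(\kappa)$ with $\mathbb E|X|^2=d$. Suppose that*
$$|\mathbb E\,q(X)-\mathbb E\,q(X')|\le d^{-C_1k}\quad\text{for every monomial $q$ of degree at most }k+1. \tag{2.1}$$
*Then $W_2(\mu,\gamma)\le C\sqrt d\;r(k,\kappa)$.*

The order $k$ needed for a given relative accuracy does not grow with $d$. Log-concavity is essential here. By Tchakaloff's theorem, the Gaussian moments up to order $k+1$ can be matched by a distribution with at most $(d+1)^{k+1}$ atoms, and such a distribution is at distance of order $\sqrt d$ from $\gamma$.

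The proof adds Gaussian noise to $X$. After enough noise, (2.1) forces the result to be extremely close to $\gamma$. We then show that a log-concave distribution can approach $\gamma$ this fast only if it started close to $\gamma$.

**Remark 1.** The first step iterates a Poincaré inequality, a device related to the higher order Stein kernels of Fathi (2021). The second uses the Dirichlet quotient method for backward uniqueness (Agmon and Nirenberg, 1967; Bardos and Tartar, 1973). Klartag and Putterman (2023) proved monotonicity of such a quotient along the heat flow of a log-concave measure, with the evolving measure as the weight. We apply the method to the nonlinear equation for the score, with the fixed weight $\gamma$. The quotient then grows at most linearly in time, at a rate that does not involve $d$.

Since $\zeta(P)$ is a weighted sum of squared moment differences, Theorem 2.1 leads to the next result. Put $m(\epsilon,\kappa)=\min\{\epsilon^{-1},\kappa^{1/3}\epsilon^{-2/3}\}$.

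**Theorem 2.2.** *There is a universal constant $C_2$ such that the following holds for $k$ as in Theorem 2.1. If $P\in\mathcal L_d(\kappa)$ and $\zeta(P)\le d^{-C_2k}$, then*
$$W_2\big(P,\mathcal N(0,s^2I_d)\big)\le C\sqrt d\,r(k,\kappa)\quad\text{for some }s>0.$$
*Consequently, for $\epsilon\in(0,1)$, $d\ge(2/\epsilon)^{C/\epsilon}$ and $P\in\mathcal L_d(\kappa)$,*
$$\Delta_2(P)\ge\epsilon\quad\Longrightarrow\quad\zeta(P)\ge d^{-Cm(\epsilon,\kappa)} .$$

**Remark 2.** We use the recently established Kannan–Lovász–Simonovits bound. It states that every log-concave $\mu$ satisfies
$$\mathrm{Var}_\mu(f)\le C\,\|\mathrm{Cov}(\mu)\|_{\rm op}\int|\nabla f|^2d\mu \tag{2.2}$$
for all locally Lipschitz $f\in L^2(\mu)$. This is Theorem 1.1 of Bizeul, Klartag and Lehec (2026), who build on a criterion of Song and Zhang; see also Balasubramanian and Kasiviswanathan (2026). Klartag (2023) had proved (2.2) with $C\log d$ in place of $C$. With that bound, our proof works for $k\ge C\log\log d$ and gives the exponent $C\{m(\epsilon,\kappa)+\log\log d\}$ for fixed $\epsilon$ and large $d$.

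**Remark 3.** Theorem 2.2 also applies to testing normality. Averaging over rotations is an orthogonal projection in $\mathcal H$, so $\zeta(P)$ is at most the squared maximum mean discrepancy $\mathrm{MMD}^2(P,\gamma)$. If $\mathbb E|X|^2=d$, then $W_2(P,\gamma)\le2W_2(P,\mathcal N(0,s^2I_d))$ for every $s$. For log-concave $P$ and $d$ as above, $W_2(P,\gamma)\ge\epsilon\sqrt d$ therefore implies $\mathrm{MMD}(P,\gamma)\ge d^{-C/\epsilon}$.

### 2.2 Test of spherical symmetry

Draw independent copies $U_1,\dots,U_n$ of $U$, and put $\xi_i=K(X_i,\cdot)-K(|X_i|U_i,\cdot)$. The statistic of Banerjee and Ghosh (2024a) is
$$\hat\zeta_n=\binom n2^{-1}\sum_{i<j}\langle\xi_i,\xi_j\rangle_{\mathcal H}.$$
They reject $H_0$ when $\hat\zeta_n$ exceeds its conditional $(1-\alpha)$-quantile under independent random sign changes of the $\xi_i$. One may instead use the cutoff $4/(n\sqrt\alpha)$, and then the test takes $O(n^2d)$ operations. We call either version the *kernel test*. The next lemma is essentially theirs.

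**Lemma 2.1.** *For all $n\ge2$ and $d$, the kernel test has level $\alpha$ under every spherically symmetric distribution. Its type II error is at most $\beta$ whenever $n\zeta(P)\ge C_{\alpha,\beta}$, a constant depending only on $\alpha$ and $\beta$.*

## 3 High-dimensional properties of the test

### 3.1 Performance against log-concave alternatives

A standard birthday argument shows that some restriction on the alternatives is needed.

**Proposition 3.1.** *Let $d$ be large and $n\le e^{d/10}$. Every level $\alpha$ test has power at most $\alpha+Ce^{-d/20}$ against some $P$ that is supported on the sphere of radius $\sqrt d$ and has $\Delta_1(P)\ge1/3$.*

Under log-concavity, Theorem 2.2 and Lemma 2.1 immediately give a polynomial bound.

**Theorem 3.1.** *Let $\epsilon\in(0,1)$, $\kappa\in[1,\infty]$ and $d\ge(2/\epsilon)^{C/\epsilon}$. If*
$$n\ge C_{\alpha,\beta}\,d^{\,Cm(\epsilon,\kappa)},$$
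*then the kernel test has power at least $1-\beta$ against every $P\in\mathcal L_d(\kappa)$ with $\Delta_2(P)\ge\epsilon$. In particular, $C_{\alpha,\beta}\,d^{C/\epsilon}$ observations suffice for all log-concave alternatives.*

The test uses neither $\epsilon$ nor $\kappa$, and its level does not rely on log-concavity.

### 3.2 Minimax rate optimality

The exponent of $d$ must grow as $\epsilon$ decreases, whatever test is used and however much computation is allowed.

**Theorem 3.2.** *Let $d$ exceed a universal constant, let $k$ be even with $24\le k\le\log d$, and let $n\le d^{\,k/8-2}$. For every level $\alpha$ test there is a centrally symmetric $P\in\mathcal L_d(3)$ with $\nabla^2V\succeq I_d$ and*
$$\Delta_1(P)\ge c\,k^{-3/2},$$
*against which the test has power at most $\alpha+C/d$.*

The alternatives are built from a spherical $k$-spin Gaussian field. Zhou and Suzuki (2026) use such fields for query lower bounds in log-concave sampling. We regularize the field on an exponentially small set, which avoids a logarithmic loss.

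Let $\epsilon^*(n,d)$ be the infimum of those $\epsilon$ for which some level $\alpha$ test has type II error at most $\beta$ throughout $\{P\in\mathcal L_d(\kappa):\Delta_p(P)\ge\epsilon\}$.

**Theorem 3.3.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$, let $p\in\{1,2\}$, and let $3\le\kappa<\infty$. For $d\ge d_0(\alpha,\beta)$ and $d\le n\le d^{\log d/\log\log d}$,*
$$c\Big(\frac{\log d}{\log n}\Big)^{3/2}\le\epsilon^*(n,d)\le C\sqrt\kappa\,\Big(\frac{\log d}{\log n}\Big)^{3/2}.$$
*For $\kappa=\infty$, the lower bound is unchanged and $\epsilon^*(n,d)\le C\log d/\log n$. The kernel test attains both upper bounds.*

So, for fixed finite $\kappa\ge3$, small $\epsilon$ and large $d$, the optimal sample size is $d^{\Theta(\epsilon^{-2/3})}$. Rates in terms of $\log d/\log n$ also occur in Lipschitz regression (Bizeul and Klartag, 2025).

**Remark 4.** Taking $k=24$ in Theorem 3.2 shows that, when $n\le d$, every test misses some smooth, strongly log-concave alternative at a fixed distance from $H_0$. The alternatives we construct are also at total variation distance $1-o(1)$ from $H_0$, uniformly in $k\le\log d$. Hence Theorem 3.1 has no polynomial analogue for total variation.

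## 4 Test of spherical symmetry about an unknown center

Suppose now that the null hypothesis leaves the center free. Banerjee and Ghosh (2024a) observed that plugging in an estimated center can destroy the level. They proposed testing differences of paired observations, which halves the sample and is justified for centrally symmetric distributions. We instead use the sample mean $\bar X$ and enlarge the cutoff by a confidence radius, in the spirit of Berger and Boos (1994). Define
$$D_n(\theta)=\Big\|\frac1n\sum_{i=1}^n\big\{K(X_i,\cdot)-K(\theta+|X_i-\theta|U_i,\cdot)\big\}\Big\|_{\mathcal H},\qquad s_n^2=\frac1{nd}\sum_{i=1}^n|X_i-\bar X|^2,$$
and reject when $D_n(\bar X)>(2+4s_n)/\sqrt{\alpha n}$. This takes $O(n^2d)$ operations.

**Theorem 4.1.** *For $n\ge4/\alpha$, this test has level $\alpha$ under every distribution that is spherically symmetric about some point, with no moment assumption. With it in place of the kernel test, Theorems 3.1 and 3.3 remain true when $\mathcal L_d(\kappa)$ is replaced by the set of its translates and the infimum defining $\Delta_p$ runs over all centers.*

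## 5 Concluding remarks

A kernel test in high dimension responds mainly to low order moments. We have shown that, for log-concave distributions, these moments reveal every macroscopic departure from spherical symmetry. For smooth log-concave distributions, no other test has a better separation rate.

Three questions remain. Without smoothness, we only locate the optimal exponent of $d$ between $c\epsilon^{-2/3}$ and $C\epsilon^{-1}$. Theorem 3.3 covers polynomial and some quasi-polynomial sample sizes, but not the transition to fixed-dimensional rates. Finally, our proof uses a Gaussian reference measure, so it does not compare two arbitrary log-concave distributions. We have not optimized the constants, and the results describe orders of growth rather than sample sizes for practical use.

## Appendix A. Proofs of the results stated in Section 2

We write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. Let $X\sim\mu$ satisfy the assumptions of Theorem 2.1, and let $Z\sim\gamma$ be independent of $X$. For $t>0$, let $\mu_t$ be the law of $X_t=e^{-t}X+\beta_tZ$, where $\beta_t^2=1-e^{-2t}$. Write $e^{-V_t}$ for its density, and put
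$$u_t(y)=\nabla\log\frac{d\mu_t}{d\gamma}(y)=y-\nabla V_t(y),\qquad \mathcal I(t)=\|u_t\|_{\mu_t}^2,\qquad a(t)=\|u_t\|_\gamma .$$

We first collect some standard facts. The function $V_t$ is convex by Prékopa's theorem, and
$$\nabla^2V_t(y)=\beta_t^{-2}I_d-e^{-2t}\beta_t^{-4}\,\mathrm{Cov}(X\mid X_t=y).$$
By the Cramér–Rao inequality, this covariance is at least $(\kappa+e^{-2t}\beta_t^{-2})^{-1}I_d$. Hence
$$0\preceq\nabla^2V_t\preceq\min\{\kappa,\,1+1/(2t)\}\,I_d. \tag{A.1}$$
The higher derivatives of $V_t$ are multiples of the cumulants of the conditional law of $X$, which is strongly log-concave. They are therefore bounded in $y$, locally uniformly in $t>0$. This justifies the differentiations and integrations by parts below.

The Talagrand and logarithmic Sobolev inequalities, and the Bakry–Émery identity, give
$$W_2^2(\mu_t,\gamma)\le\mathcal I(t),\qquad \mathcal I'(t)=-2\mathcal I(t)-2\|\nabla u_t\|_{\mu_t}^2. \tag{A.2}$$
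Moreover, the flow of $\dot y=-u_t(y)$ carries $\mu_s$ to $\mu_t$. See Otto and Villani (2000) and Bakry et al. (2014) for these facts.

**Lemma A.1.** *There is a time $T$ with $\max\{1,\log k\}\le T\le C\log k$ such that*
$$\mathcal I(T)^{1/2}\le C\sqrt d\,e^{-kT/2}.$$

**Proof.** Condition (2.1) in degree two gives $\mathbb EXX^\top\preceq2I_d$. By (2.2), $\mu$ satisfies a Poincaré inequality with a universal constant $\vartheta\ge1$. Define
$$e^T=2\vartheta(k+1),\qquad S=e^{2T}-1 .$$
Then $\vartheta(k+1)/S\le e^{-T}$. If the constant $c$ in Theorem 2.1 is small, we also have $kT\le\log d$.

For a vector field $h$, write $\mathcal Dh=\langle x,h\rangle-\operatorname{div}h$. Let $h$ be smooth and compactly supported with $\|h\|_{\mu_T}=1$, and put $f(x)=\mathbb Eh(e^{-T}x+\beta_TZ)$. Integration by parts, first under $\mu_T$ and then in $Z$, gives
$$\int\langle u_T,h\rangle\,d\mu_T=\int\mathcal Dh\,d\mu_T=e^{-T}\,\mathbb E\,\mathcal Df(X). \tag{A.3}$$
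Parseval's identity for Hermite polynomials in $Z$ reads
$$\sum_{j\ge0}\frac{S^j}{j!}|\nabla^jf(x)|^2=\mathbb E|h(e^{-T}x+\beta_TZ)|^2 .$$
Thus $\|\nabla^jf\|_\mu^2\le j!/S^j$, which is at most $1$ for $j\le k+1$.

Choose a polynomial vector field $p$ of degree at most $k$ such that $R=f-p$ satisfies $\mathbb E\nabla^jR(X)=0$ for $0\le j\le k$. These equations are triangular and can be solved from degree $k$ downwards. Repeated use of the Poincaré inequality gives
$$\|\nabla^jR\|_\mu^2\le\vartheta^{k+1}\|\nabla^{k+1}f\|_\mu^2\le e^{-(k+1)T},\qquad 0\le j\le k .$$
Consequently,
$$|\mathbb E\,\mathcal DR(X)|=|\mathbb E\langle X,R(X)\rangle|\le\sqrt d\,e^{-kT/2},\qquad\|\nabla^jp\|_\mu\le2\quad(0\le j\le k). \tag{A.4}$$

To bound $\mathbb E\,\mathcal Dp(X)$, consider the polynomial
$$q(x)=|x|^2\operatorname{div}p-(d-1)\langle x,p\rangle-\langle x,(\nabla p)x\rangle,$$
which has degree at most $k+1$. On each sphere centered at the origin, $q/|x|^2$ is the surface divergence of the tangential part of $p$. Hence $\mathbb Eq(X')=0$.

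By (A.4) and Markov's inequality, there is a point $x_0$ with $|x_0|^2\le3d$ and $\sum_{j\le k}|\nabla^jp(x_0)|^2\le12(k+1)$. Expanding $p$ about $x_0$ shows that the absolute values of its monomial coefficients sum to at most
$$d\,(d+1)^k\sqrt{12(k+1)}\,(1+\sqrt{3d})^k.$$
The corresponding sum for $q$ is therefore at most $d^{C_1k}$ for a universal $C_1$. With this choice of $C_1$, (2.1) gives $|\mathbb Eq(X)|\le1$.

Finally, we have the identity
$$d\cdot\mathcal Dp=-q+\langle x,p\rangle+(|x|^2-d)\operatorname{div}p-\langle x,(\nabla p)x\rangle .$$
The Poincaré inequality gives $\mathrm{Var}|X|^2\le4\vartheta d$, and hence $\mathbb E|X|^4\le Cd^2$. Also $|\operatorname{div}p|\le\sqrt d\,|\nabla p|$. By Cauchy–Schwarz and (A.4), the expectation of each term on the right is at most $Cd$ in absolute value. So $|\mathbb E\,\mathcal Dp(X)|\le C$.

Taking the supremum over $h$ in (A.3) gives $\mathcal I(T)^{1/2}\le\sqrt d\,e^{-kT/2}+C$. The lemma follows because $kT\le\log d$. ∎

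**Lemma A.2.** *There are universal constants $c_1\in(0,1)$ and $k_0$ with the following property. Suppose that $k\ge k_0$, $1\le L\le c_1k$, $0\le t_0\le1/2$, and $\nabla^2V_t\preceq LI_d$ for all $t>t_0$. Put $a_*=\sqrt d\,e^{-kT/4}$. Then*
$$a(t)\le\max\Big\{a_*,\;C\sqrt{Ld/k}\;e^{-k(t-t_0)/8}\Big\},\qquad t_0<t\le T .$$

**Proof.** By (A.1), $u_T$ is $1$-Lipschitz. So (A.2) and Lemma A.1 give
$$a(T)\le\mathcal I(T)^{1/2}+W_2(\mu_T,\gamma)\le C\sqrt d\,e^{-kT/2}. \tag{A.5}$$

Let $A=y\cdot\nabla-\sum_i\partial_i^2$, acting componentwise. This operator is symmetric in $L^2(\gamma)$. The density $d\mu_t/d\gamma$ solves $\partial_tg=-Ag$, so its logarithm solves $\partial_tw=-Aw+|\nabla w|^2$. Taking gradients yields
$$\partial_tu=-Au+F,\qquad F=(2\nabla u-I_d)u=(I_d-2\nabla^2V_t)u .$$
Put $\kappa_t=\min\{L,1+1/(2t)\}$. For $t>t_0$ we have, pointwise,
$$|F|\le2\kappa_t|u|,\qquad\langle F,u\rangle\le|u|^2 .$$

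Where $a(t)>0$, define the Dirichlet quotient $N(t)=\langle Au,u\rangle_\gamma/a^2=\|\nabla u\|_\gamma^2/a^2$. Then
$$-N-2\kappa_t\le(\log a)'\le-N+1. \tag{A.6}$$
Since $\langle(A-N)u,u\rangle_\gamma=0$, we also have
$$N'=\frac2{a^2}\Big\{-\|(A-N)u\|_\gamma^2+\langle(A-N)u,F\rangle_\gamma\Big\}\le\frac{\|F\|_\gamma^2}{2a^2}\le2\kappa_t^2. \tag{A.7}$$
Note that $\int_0^T\kappa_t^2\,dt\le C(L+T)$. By (A.6) and (A.7), if $a(t)>0$ then $a$ stays positive on $[t,T]$.

Suppose that $a(t)\ge a_*$. Combining (A.5), (A.6) and (A.7), we get
$$\frac{kT}4-C\le\log\frac{a(t)}{a(T)}\le T\{N(t)+C(L+T)\}.$$
Since $1\le T\le C\log k$, we may choose $c_1$ small and $k_0$ large so that this forces $N(t)\ge k/5$. Then (A.6) gives
$$(\log a)'(t)\le-k/8. \tag{A.8}$$

We next bound $a(t)$ at such a time. Each eigenvalue $\lambda\in[0,L]$ of $\nabla^2V_t$ satisfies $(1-\lambda)^2\le1+L\lambda$. Gaussian integration by parts gives
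$$\int\operatorname{tr}\nabla^2V_t\,d\gamma=d-\int\langle y,u_t\rangle\,d\gamma\le d+\sqrt d\,a(t).$$
Therefore
$$\tfrac k5\,a(t)^2\le\|\nabla u_t\|_\gamma^2\le2Ld+L\sqrt d\,a(t).$$
As $L\le k$, this implies $a(t)\le C\sqrt{Ld/k}$.

By (A.8), $a$ is strictly decreasing wherever $a\ge a_*$. So $a(t)>a_*$ implies $a>a_*$ on all of $(t_0,t]$. Integrating (A.8) over this interval and using the last bound proves the lemma. ∎

**Proof of Theorem 2.1.** Since $W_2(\mu,\gamma)\le2\sqrt d$, we may assume that $k\ge\max\{k_0,16,2/c_1\}$. Let $L$ and $t_0$ be as in Lemma A.2.

Take an optimal coupling $(Y_T,G)$ of $\mu_T$ and $\gamma$, and solve $\dot Y_t=-u_t(Y_t)$ backwards from time $T$. Then $Y_t\sim\mu_t$. Because $\nabla u_t\preceq I_d$,
$$-\frac12\frac d{dt}|Y_t-G|^2=\langle Y_t-G,u_t(Y_t)\rangle\le|Y_t-G|^2+|Y_t-G|\,|u_t(G)| .$$
Gronwall's and Minkowski's inequalities give, with $\mu_0=\mu$,
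$$W_2(\mu_{t_0},\gamma)\le e^TW_2(\mu_T,\gamma)+\int_{t_0}^Te^{s-t_0}a(s)\,ds\le C\sqrt{Ld}\,k^{-3/2}. \tag{A.9}$$
The last step uses (A.2), Lemmas A.1 and A.2, and $e^Ta_*\le\sqrt d\,e^{-2T}\le\sqrt d\,k^{-2}$.

If $\kappa\le c_1k$, take $L=\kappa$ and $t_0=0$. Then (A.9) is the desired bound.

If $\kappa>c_1k$, it suffices to prove $W_2(\mu,\gamma)\le C\sqrt d/k$. Take $L=c_1k$ and $t_0=1/L$, which is allowed by (A.1). Then (A.9) gives $W_2(\mu_{t_0},\gamma)\le C\sqrt d/k$. Since $u_{t_0}$ is $L$-Lipschitz,
$$\mathcal I(t_0)^{1/2}\le a(t_0)+L\,W_2(\mu_{t_0},\gamma)\le C\sqrt d .$$
Put $J(t)=\mathcal I(t)+d$. As $\mathbb E|X_t|^2=d$, integration by parts shows that $J(t)=\int\operatorname{tr}\nabla^2V_t\,d\mu_t$. From (A.2) and (A.1),
$$J'=2J-2\|\nabla^2V_t\|_{\mu_t}^2\ge-J/t .$$
Thus $tJ(t)$ is nondecreasing, and $\mathcal I(t)\le Cd\,t_0/t$ for $t\le t_0$. Transporting along the flow gives
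$$W_2(\mu,\mu_{t_0})\le\int_0^{t_0}\mathcal I(t)^{1/2}dt\le Ct_0\sqrt d\le C\sqrt d/k.$$
The triangle inequality completes the proof. ∎

**Proof of Theorem 2.2.** Put $w(x)=e^{-|x|^2/(2d)}$ and $z=\mathbb Ew(X)$. Jensen's inequality gives $z\ge e^{-1/2}$. Let $Y$ have the log-concave law $\tilde P=(w/z)P$, and put $s^2=\mathbb E|Y|^2/d\le2$. Expanding $K(x,y)=w(x)w(y)e^{\langle x,y\rangle/d}$ gives
$$\zeta(P)=z^2\sum_{j\ge1}\frac{|\mathbb EY^{\otimes j}-\mathbb E(Y')^{\otimes j}|^2}{j!\,d^j}. \tag{A.10}$$
If $C_2$ is large, the term $j=2$ shows that $\mathbb EYY^\top\preceq3I_d$.

We claim that $W_2(P,\tilde P)\le C$. For a unit vector $v$, put $\xi=\langle X,v\rangle$. Borell's moment inequality gives $\mathbb E\xi^4\le C_3(\mathbb E\xi^2)^2$ with $C_3$ universal. By the Cauchy–Schwarz and Markov inequalities, the event $\{|X|^2>4C_3d\}$ contributes at most half of $\mathbb E\xi^2$. Hence
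$$\mathbb E\xi^2\le2e^{2C_3}\,\mathbb E\{w(X)\xi^2\}\le C.$$
By (2.2), $P$ has a Poincaré constant $\vartheta\le C$. Liu (2020) proved that $W_2^2(gP,P)\le2\vartheta\,\mathrm{Var}_P(g)$ for every probability density $g$ with respect to $P$. Taking $g=w/z\le e^{1/2}$ proves the claim.

If $s\le d^{-1/2}$, then $W_2(\tilde P,\mathcal N(0,s^2I_d))\le2$. Otherwise, consider $Y/s$, whose law belongs to $\mathcal L_d(4\kappa)$. By (A.10), its moment differences in degree $j\le k+1$ are at most $2d^{3j/2}\zeta(P)^{1/2}$. So (2.1) holds if $C_2$ is large, and Theorem 2.1 applies. In both cases,
$$W_2\big(P,\mathcal N(0,s^2I_d)\big)\le C+C\sqrt d\,r(k,\kappa)\le C\sqrt d\,r(k,\kappa).$$
For the last assertion, take $k=\lceil C'm(\epsilon,\kappa)\rceil$, with $C'$ so large that $Cr(k,\kappa)<\epsilon$. The condition on $d$ ensures that $k\log k\le c\log d$. ∎

**Proof of Lemma 2.1.** We have $\|\xi_i\|_{\mathcal H}^2\le2$ and $\|\mathbb E\xi_i\|_{\mathcal H}^2=\zeta(P)$. Hence $\mathbb E\hat\zeta_n=\zeta(P)$, and the variance formula for $U$-statistics gives
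$$\mathrm{Var}(\hat\zeta_n)\le8\zeta(P)/n+16/n^2.$$
By Chebyshev's inequality, the cutoff $4/(n\sqrt\alpha)$ has level $\alpha$. Under $H_0$ each $\xi_i$ has a symmetric law, so the resampling cutoff also has level $\alpha$.

Given the data, the resampled statistic has mean zero and variance at most $16/n^2$. Its $(1-\alpha)$-quantile is thus at most $4/(n\sqrt\alpha)$. If $x=n\zeta(P)\ge8/\sqrt\alpha$, Chebyshev's inequality bounds the type II error of either version by $32/x+64/x^2$. ∎

## Appendix B. Proofs of the results stated in Section 3

Let $\sigma$ denote the uniform probability measure on the unit sphere.

**Proof of Proposition 3.1.** Let $P$ be uniform on $N=\lfloor e^{d/4}/2\rfloor$ independent uniform points of the sphere of radius $\sqrt d$. A cap of angular radius $\pi/4$ has $\sigma$-measure at most $e^{-d/4}$. So a spherically symmetric vector is, with probability at least $1/2$, at distance at least $\sqrt{d/2}$ from all the atoms. Thus $\Delta_1(P)\ge1/3$.

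Now average over the atoms. Conditionally on no atom being drawn twice, the sample consists of independent uniform points of that sphere. A repetition has probability at most $n^2/N\le Ce^{-d/20}$, which gives the bound on the power. ∎

We turn to the alternatives for Theorem 3.2. Let $k$ and $d$ be as in that theorem. For $x\in\mathbb R^d$ and $\Theta\in(\mathbb R^d)^{\otimes k}$, define
$$\Phi(x)=|x|^2\big\{(x/|x|)^{\otimes k}-\mathbb EU^{\otimes k}\big\},\qquad h_\Theta(x)=b\,\langle\Theta,\Phi(x)\rangle,\qquad b=\frac{c_0}{k\sqrt d}.$$
Here $\Phi(0)=0$, and $c_0$ is a small universal constant fixed below. The function $h_\Theta$ is even and homogeneous of degree two, and it has mean zero on every centered sphere. For unit vectors $v_i$ and $x\ne0$,
$$\tfrac12|x|^4\le|\Phi(x)|^2\le|x|^4,\qquad|\partial_{v_1}\cdots\partial_{v_j}\Phi(x)|\le Ck^{j/2}|x|^{2-j}\quad(j\le3). \tag{B.1}$$

The first bound holds because $|\Phi(x)|^2=|x|^4(1-\mathbb E\langle U,v_1\rangle^k)$. For the second, let $\omega(t)$ be a unit speed great circle. Then $\langle\omega(s)^{\otimes k},\omega(t)^{\otimes k}\rangle=\cos^k(s-t)$ is the characteristic function of a sum of $k$ random signs. So the $j$th derivative of $\omega(t)^{\otimes k}$ has squared norm equal to the $2j$th moment of that sum, which is at most $Ck^j$. The bound follows from the chain rule in planar polar coordinates and polarization.

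For a unit vector $\omega$, define two seminorms in $\Theta$ by
$$M_\Theta(\omega)=k|h_\Theta(\omega)|+\sqrt k\,|\nabla h_\Theta(\omega)|+\sup_{y\ne\omega}\frac{|h_\Theta(y)-h_\Theta(\omega)-\langle\nabla h_\Theta(\omega),y-\omega\rangle|}{|y-\omega|^2},$$
$$[\Theta]=\sup_{|v|=1}|h_\Theta(v)|+\Big(\int M_\Theta^d\,d\sigma\Big)^{1/d}.$$
By (B.1), both are at most $Cbk|\Theta|$.

**Lemma B.1.** *If $G$ is a standard Gaussian tensor, then $\mathbb EM_G(\omega)\le Cc_0$ and $\mathbb E[G]\le Cc_0$.*

**Proof.** Let $j\in\{1,2\}$ and $k^{-1/2}\le\rho\le1/2$. Consider the Gaussian process $\partial_v^jh_G(y)$ indexed by $|y-\omega|\le\rho$ and $|v|=1$. By (B.1), its canonical metric is at most
$$Cbk^{j/2}\min\{1,\sqrt k\,|y-y'|+|v-v'|\}.$$
Dudley's entropy bound therefore gives
$$\mathbb E\sup_{|y-\omega|\le\rho}\|\nabla^jh_G(y)\|_{\rm op}\le Cbk^{j/2}\sqrt{d\log(2\rho\sqrt k)} .$$
In the same way, $\mathbb E\sup_{|y|=1}|\nabla h_G(y)|\le Cb\sqrt{kd\log k}\le Cc_0$.

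The first two terms of $M_G(\omega)$ have mean at most $Cbk\sqrt d=Cc_0$. We split the supremum in the third term into three regions.

- For $|y-\omega|\le k^{-1/2}$, the quotient is bounded by the supremum of $\|\nabla^2h_G\|_{\rm op}$ on that ball. This has mean at most $Cc_0$.
- For $\rho/2<|y-\omega|\le\rho$, with dyadic $\rho\in[k^{-1/2},1/2]$, it is at most $4\rho^{-1}\sup_{|y-\omega|\le\rho}|\nabla h_G(y)|$. The means sum to at most $Cc_0\sum_\rho(\rho\sqrt k)^{-1}\sqrt{\log(2\rho\sqrt k)}\le Cc_0$.
- For $|y-\omega|>1/2$, it is at most $C\sup_{|y|=1}|\nabla h_G(y)|$, by homogeneity.

This proves the first claim. Since $M_G(\omega)$ is $Cbk$-Lipschitz in $G$, Gaussian concentration gives $(\mathbb EM_G(\omega)^d)^{1/d}\le Cc_0+Cbk\sqrt d\le Cc_0$. The second claim follows from Jensen's inequality, Fubini's theorem and $2|h_G(v)|\le|\nabla h_G(v)|$ for $|v|=1$. ∎

Lemma B.1 controls the curvature of $h_G$ at most points, but not at all of them. We remove the exceptions by the regularization of Lasry and Lions (1986), in the three-step form of Bernard (2010). Fix $\eta=1/400$.

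**Lemma B.2.** *To each continuous, even, $2$-homogeneous $h$ with $|h(x)|\le\eta|x|^2$, one can assign an even, $2$-homogeneous $h^\sharp$. The assignment commutes with orthogonal maps and has the following properties.*

*(a) We have $|h^\sharp(x)|\le\eta|x|^2$, and both functions $|x|^2/80\pm h^\sharp$ are convex.*

*(b) If $|h-g|\le\tau|x|^2$, then $|h^\sharp-g^\sharp|\le C\tau|x|^2$.*

*(c) If $|h(y)-h(x)-\langle v,y-x\rangle|\le\eta|y-x|^2$ for some $v$ and all $y$, then $h^\sharp(x)=h(x)$.*

**Proof.** Put
$$S_tg(x)=\inf_y\Big\{g(y)+\frac{|x-y|^2}{2t}\Big\},\qquad S^tg(x)=\sup_y\Big\{g(y)-\frac{|x-y|^2}{2t}\Big\},\qquad h^\sharp=S^{40}S_{80}S^{40}h .$$
These operations preserve order, evenness and $2$-homogeneity, and they commute with orthogonal maps. On a quadratic with Hessian $\lambda^{-1}I_d$, the maps $S_t$ and $S^t$ replace $\lambda$ by $\lambda+t$ and $\lambda-t$ respectively, provided its sign does not change. They keep the vertex and the value there. So the composition fixes every quadratic with Hessian $\pm2\eta I_d=\pm I_d/200$. Order preservation now gives (c) and the first bound in (a).

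It also shows that all intermediate functions are bounded in absolute value by $|x|^2/320$. At each stage, comparison with $y=x$ lets us restrict to $|x-y|^2\le(|x|^2+|y|^2)/2$, and hence to $|y|\le4|x|$. This gives (b).

The function $h^\sharp+|x|^2/80$ is a supremum of affine functions, so it is convex. For $g=S_{80}S^{40}h$, the function $g-|y|^2/160$ is concave, and
$$h^\sharp(x)-\frac{|x|^2}{80}=\sup_y\Big\{g(y)-\frac{|y|^2}{160}-\frac{|x-y/2|^2}{40}\Big\}.$$
The expression in braces is jointly concave in $(x,y)$. Hence the left side is concave, which completes (a). ∎

Let $\mathcal K=\{\Theta:[\Theta]<\eta/10\}$. This set is open, convex and rotation invariant. Call $x\neq0$ *good* for $\Theta$ if $M_\Theta(x/|x|)<\eta$, and *bad* otherwise. For $\Theta\in\mathcal K$, the bad directions have $\sigma$-measure at most $10^{-d}$ by Markov's inequality. At good points $h_\Theta^\sharp=h_\Theta$, by Lemma B.2(c).

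Let $p_0$ be the density of $\mathcal N(0,I_d/2)$. For $\Theta\in\mathcal K$, let $P_\Theta$ have density
$$p_\Theta=p_0\exp\{-h_\Theta^\sharp-\Lambda(\Theta)\},$$
where $\Lambda(\Theta)$ is the normalizing constant. This density is even, and its potential has Hessian between $I_d$ and $3I_d$. Hence $P_\Theta$ has Poincaré constant at most $1$ and belongs to $\mathcal L_d(3)$.

**Lemma B.3.** *Put $\delta=d^{\,1-k/8}$. Let $\Theta\in\mathcal K$, and let $\varphi$ be a radial function such that $\varphi+|x|^2/80$ is convex. Then*
$$\Psi(\Theta')=\log\int\exp\{-|x|^2-h_\Theta^\sharp-\varphi-h_{\Theta'}^\sharp\}\,dx$$
*is $\delta$-Lipschitz on $\mathcal K$. In particular, so is $\Lambda$.*

**Proof.** Fix $\Theta'\in\mathcal K$, and let $X$ have density proportional to the integrand. This density is even, and its potential has Hessian at least $I_d$. Hence $\mathbb E|X|^2\le d$, $\mathbb E|X|^4\le Cd^2$ and $\mathbb P(|X|>2\sqrt d)\le e^{-d/2}$.

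Given $|X|=r\le2\sqrt d$, the direction $\omega=X/r$ has $\sigma$-density proportional to $\exp\{-r^2(h_\Theta^\sharp+h_{\Theta'}^\sharp)(\omega)\}$. This density is at most $e^{16\eta d}$. So $X$ is bad for $\Theta'$ with probability at most $2e^{-d/2}$.

The spherical Hessian of each $h^\sharp$ is bounded by $1/40+2\eta$. The conditional law of $\omega$ therefore has Bakry–Émery curvature at least
$$d-2-8d(1/40+2\eta)\ge d/2.$$
This law is also even. For every unit vector $v$, concentration under positive curvature (Bakry et al., 2014) gives $\mathbb P(|\langle\omega,v\rangle|>t\mid r)\le2e^{-dt^2/4}$. If $\tilde\omega$ is a conditionally independent copy of $\omega$, then
$$\big|\mathbb E(\omega^{\otimes k}\mid r)-\mathbb EU^{\otimes k}\big|^2=\mathbb E(\langle\omega,\tilde\omega\rangle^k\mid r)-\mathbb E\langle U,v\rangle^k\le(Ck/d)^{k/2}.$$
It follows that $|\mathbb E\Phi(X)|\le4d(Ck/d)^{k/4}+Cde^{-d/4}$.

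Let $\Xi$ be a unit tensor. By Lemma B.2(b), the quotient $\tau^{-1}(h^\sharp_{\Theta'+\tau\Xi}-h^\sharp_{\Theta'})(x)$ is bounded by $Cb|x|^2$. If $x$ is good for $\Theta'$, the quotient equals $b\langle\Xi,\Phi(x)\rangle$ for all small $\tau$, since goodness is an open condition. By dominated convergence,
$$\limsup_{\tau\to0}\frac{|\Psi(\Theta'+\tau\Xi)-\Psi(\Theta')|}{|\tau|}\le b|\mathbb E\Phi(X)|+Cb\,\mathbb E\big(|X|^2\mathbf 1_{\rm bad}\big)\le Cbd\big\{(Ck/d)^{k/4}+e^{-d/4}\big\}.$$
For large $d$ and $k\le\log d$, this is at most $\delta$. Convexity of $\mathcal K$ gives the Lipschitz bound. The statement about $\Lambda$ is the case $\Theta=0$, $\varphi=0$. ∎

**Proof of Theorem 3.2.** Let $\pi$ be the law of $G$ conditioned on $\mathcal K$. It is at least as log-concave as the standard Gaussian. So every $\ell$-Lipschitz $F$ on $\mathcal K$ satisfies (Bakry et al., 2014)
$$\mathbb E_\pi e^{\lambda(F-\mathbb E_\pi F)}\le e^{\lambda^2\ell^2/2},\qquad\mathrm{Var}_\pi(F)\le\ell^2. \tag{B.2}$$

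*Step 1: the mixture is close to a null distribution.* The density $\bar p=\int p_\Theta\,d\pi$ is spherically symmetric, because the construction commutes with orthogonal maps. Put $\varphi=\log(\bar p/p_0)$. Mixtures of log-convex functions are log-convex, so $\varphi+|x|^2/80$ is convex. By Lemma B.3,
$$F(\Theta,\Theta')=\log\int\frac{p_\Theta\,p_{\Theta'}}{\bar p}\,dx$$
is $2\delta$-Lipschitz in $\Theta'$. Also $\int e^{F(\Theta,\Theta')}d\pi(\Theta')=1$, so the mean of $F$ in $\Theta'$ is nonpositive. By (B.2),
$$1+\chi^2\Big(\int p_\Theta^{\otimes n}d\pi\,\Big\|\,\bar p^{\otimes n}\Big)=\iint e^{nF}d\pi\,d\pi\le e^{2n^2\delta^2}.$$
Since $n\delta\le1/d$, every level $\alpha$ test has $\pi$-average power at most $\alpha+C/d$.

*Step 2: $\Lambda$ is usually large.* Fix $x$ with $d/4\le|x|^2\le d$, and put $B=b\Phi(x)$. A Gaussian change of variables gives
$$\int e^{-h_\Theta^\sharp(x)}d\pi(\Theta)\ge e^{|B|^2/2}\;\mathbb P\big(G-B\in\mathcal K,\ x\text{ is good for }G-B\big).$$
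We have $bk|B|\le c_0^2/k$. By Lemma B.1, the mean of $[G-B]+M_{G-B}(x/|x|)$ is at most $Cc_0$. Fix $c_0$ so that this is at most $\eta/20$. The last probability is then at least $1/2$.

By (B.1), $|B|^2/2\ge b^2d^2/64$. The points $x$ under consideration have $p_0$-probability at least $1/2$. Integrating over them gives $\mathbb E_\pi e^\Lambda\ge\frac14e^{b^2d^2/64}$. Now $b^2d^2=c_0^2d/k^2$ is large, and $\Lambda$ is $\delta$-Lipschitz. So (B.2) shows that
$$\Lambda(\Theta)\ge b^2d^2/100 \tag{B.3}$$
with $\pi$-probability at least $1-\delta^2$. Together with Step 1, this yields a $\Theta$ satisfying (B.3) against which the power is at most $\alpha+C/d$.

*Step 3: (B.3) implies separation.* Let $X\sim P_\Theta$. The relative entropy of $p_\Theta$ with respect to $p_0$ is nonnegative, so $-\mathbb Eh_\Theta^\sharp(X)\ge\Lambda(\Theta)$.

For good unit vectors $\omega,\tilde\omega$ at distance $\rho$, we have $|h_\Theta(\omega)|\le1/k$ and
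$$|h_\Theta(\omega)-h_\Theta(\tilde\omega)|\le\min\{2/k,\ \rho/\sqrt k+\rho^2\}\le2\rho/\sqrt k .$$
Extend $h_\Theta$ from the good directions to a function $g$ on the sphere with the same two bounds. Since $\int h_\Theta\,d\sigma=0$, we have $|\int g\,d\sigma|\le2\cdot10^{-d}$. Define
$$f(x)=|x|\Big\{\int g\,d\sigma-g(x/|x|)\Big\}.$$
This function is $C/\sqrt k$-Lipschitz and has mean zero on every centered sphere.

The proof of Lemma B.3 shows that $X$ is bad with probability at most $2e^{-d/2}$. Hence $\mathbb E\{|X|f(X)\}\ge b^2d^2/100-1$. The Poincaré inequality gives $|\mathrm{Cov}(|X|,f(X))|\le C$, and $\mathbb E|X|\le\sqrt d$. Therefore $\mathbb Ef(X)\ge c\sqrt d/k^2$. For every spherically symmetric $Q$ with a finite first moment, $\int f\,dQ=0$, and so
$$W_1(P_\Theta,Q)\ge c\sqrt k\;\mathbb Ef(X)\ge c\sqrt d\,k^{-3/2}.$$
This proves the theorem.

For the claim in Remark 4, consider the set $\{x:|x|\le2\sqrt d,\ f(x)\ge\frac12\mathbb Ef(X)\}$. The variance of $f$ is at most $C$, both under $P_\Theta$ and on every centered sphere of radius at most $2\sqrt d$. So this set has probability $1-o(1)$ under $P_\Theta$, and $o(1)$ uniformly over spherical $Q$. ∎

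**Proof of Theorem 3.3.** Put $\ell=\log n/\log d$. For the lower bound, apply Theorem 3.2 with the smallest even $k\ge8\ell+16$. Then $24\le k\le26\ell\le\log d$ for large $d$.

For the upper bounds, take $k=\lfloor c'\ell\rfloor$ with a small universal $c'$. If $k<2$, the bounds hold trivially because $\Delta_2\le1$. Otherwise $k\log k\le c\log d$ and $nd^{-C_2k}\ge d\ge C_{\alpha,\beta}$. By Theorem 2.2 and Lemma 2.1, the kernel test then has power at least $1-\beta$ whenever $\Delta_2(P)>Cr(k,\kappa)$. ∎

## Appendix C. Proof of the result stated in Section 4

**Proof of Theorem 4.1.** We have $\|K(x,\cdot)-K(y,\cdot)\|_{\mathcal H}\le|x-y|/\sqrt d$. Hence $D_n(\theta)$ is $2/\sqrt d$-Lipschitz in $\theta$. Let $P^\theta$ be the law of $X-\theta$. For fixed $\theta$, the summands in $D_n(\theta)$ are independent and have squared norm at most $2$. Their common mean has norm $\zeta(P^\theta)^{1/2}$. Thus
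$$\mathbb E\{D_n(\theta)-\zeta(P^\theta)^{1/2}\}^2\le2/n. \tag{C.1}$$

Suppose that $P$ is spherically symmetric about $\theta$. By (C.1), $D_n(\theta)\le2/\sqrt{\alpha n}$ with probability at least $1-\alpha/2$. Given the radii $R_i=|X_i-\theta|$, the mean of $|\bar X-\theta|^2$ is $n^{-2}\sum_iR_i^2$. So, with probability at least $1-\alpha/2$,
$$|\bar X-\theta|^2\le\frac2{\alpha n^2}\sum_iR_i^2=\frac2{\alpha n}\big(d\,s_n^2+|\bar X-\theta|^2\big).$$
For $n\ge4/\alpha$, this gives $|\bar X-\theta|\le2s_n\sqrt{d/(\alpha n)}$. When both events occur, $D_n(\bar X)\le(2+4s_n)/\sqrt{\alpha n}$. This proves the level property.

Now let $P$ be a translate of a member of $\mathcal L_d(\kappa)$, and let $\theta$ be its mean. Then $P^\theta\in\mathcal L_d(\kappa)$, $\mathbb Es_n^2\le1$ and $\mathbb E|\bar X-\theta|^2\le d/n$. If the test does not reject, then
$$\zeta(P^\theta)^{1/2}\le|D_n(\theta)-\zeta(P^\theta)^{1/2}|+\frac{2|\bar X-\theta|}{\sqrt d}+\frac{2+4s_n}{\sqrt{\alpha n}} .$$
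The right side has mean at most $10/\sqrt{\alpha n}$. So the type II error is at most $10\{\alpha n\zeta(P^\theta)\}^{-1/2}$. Moreover, $\Delta_2(P^\theta)$ is at least the distance from $P$ to the enlarged null hypothesis. The upper bounds now follow from Theorem 2.2 as before.

For the lower bound, note that the alternatives $P$ of Theorem 3.2 have mean zero. If $Q$ is spherical about $\theta$, then $|\theta|\le W_1(P,Q)$, and hence $W_1(P,Q^\theta)\le2W_1(P,Q)$. So freeing the center reduces their separation by at most a factor of two. Any level $\alpha$ test of the enlarged null hypothesis also has level $\alpha$ for $H_0$, so Theorem 3.2 applies to it. ∎
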